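\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\NIPn}{NIP$_{\!n}$\xspace}
\newcommand{\IPn}{IP$_{\!n}$\xspace}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\UU}{\mathbb U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{con}[thm]{Conjecture}
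\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Strictly NIP$_{\!n}$ derivations and automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $n\geqslant2$ we construct a strictly \NIPn differential field, difference field and pure integral domain. This refutes the expected extension of the Chernikov--Hempel conjecture to fields with operators. More generally, every structure in a finite relational language is the induced structure on a definable subset of an algebraically closed differential field with the same stability spectrum and the same place in the \NIPn hierarchy.
\end{abstract}

\maketitle

\section{Introduction}

We prove that a single derivation, or a single automorphism, can place the field of complex numbers at any level of the \NIPn hierarchy:

\begin{thm}\label{main}
Let $n\geqslant 2$. There exist:
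\begin{enumerate}
\item a derivation $\partial$ of $\CC$ such that $(\CC,+,\cdot,\partial)$ is strictly \NIPn;
\item an automorphism $\sigma$ of $\CC$ such that $(\CC,+,\cdot,\sigma)$ is strictly \NIPn;
\item a local subring $R$ of $\CC$ such that the pure ring $(R,+,\cdot)$ is strictly \NIPn.
\end{enumerate}
\end{thm}

Chernikov and Hempel conjectured that every \NIPn field is NIP. They expected this to persist when a natural operator such as a derivation is added \cite[\S1]{CH2}, and Boissonneau records the same belief for an automorphism \cite[\S2.2]{Boi}. Theorem~\ref{main} shows that both expectations are false, and that in the language of rings the conjecture does not extend from fields to domains. We do not decide the conjecture for pure fields.

Theorem~\ref{main} is the case of a random hypergraph in the following result:

\begin{thm}\label{univ}
Let $M$ be an infinite structure in a finite relational language. There is an algebraically closed differential field $k$ of characteristic $0$ such that:
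\begin{enumerate}
\item $M$ is the induced structure on a $\emptyset$-definable, stably embedded subset of $k$;
\item for each infinite cardinal $\lambda$, $k$ is $\lambda$-stable iff $M$ is;
\item for each $n\geqslant1$, $k$ is \NIPn iff $M$ is.
\end{enumerate}
There are also an algebraically closed difference field and a local integral domain which interpret $M$, and which are \NIPn for exactly the same $n$ as $M$.
\end{thm}

The last sentence rests on a general transfer theorem, Theorem~\ref{transfer}: putting any \NIPn structure on a stably embedded part of a NIP structure gives a \NIPn structure.

\subsection{A short history of strictly \texorpdfstring{\NIPn}{NIPn} structures}

The basic strictly \NIPn structures are the random hypergraphs \cite{CPT}. The standard algebraic examples come from multilinear forms \cite{Hem,CH2,CH3}. Groups can be found at every level thanks to a construction of Mekler, which codes a structure in a nilpotent group while preserving stability \cite{Mek} and \NIPn \cite{CH1}. Theorem~\ref{univ} does the same with differential fields in place of groups.

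For fields, the evidence pointed the other way. Infinite \NIPn fields are Artin--Schreier closed \cite{Hem}, and \NIPn valued fields of positive characteristic are henselian \cite{CH2}. Boissonneau \cite{Boi} extended the Anscombe--Jahnke classification \cite{AJ} to \NIPn henselian valued fields. One consequence is that a \NIPn henselian valued field with NIP residue field is NIP.

The closest earlier work to our construction is that of Hrushovski and Itai \cite{HI}. They omit the solutions of certain autonomous equations on curves, and obtain many model complete superstable theories of differential fields. We take from them the idea of omitting solutions, and the idea of using regular $1$-forms to keep the result first-order. In our setting the right-hand side of the equation ranges over the whole field, and the omitted values depend on the solutions of another equation. Our independence argument uses the Lie derivative in the manner of Ax \cite{Ax} and Rosenlicht \cite{Ros}. Graphs have also been coded in differentially closed fields, through dimensions of strongly minimal sets \cite{MM}, but that coding is invisible to the first-order theory.

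For $n=1$, Theorem~\ref{transfer} is due to Chernikov--Simon \cite{CS} and Jahnke--Simon \cite{JS}. For larger $n$, \cite[Prop.~4.5]{Boi} assumes a stronger form of stable embeddedness, called $n$-hanced. We show that over a NIP structure the usual form is enough.

\subsection{Heuristic}

Let $f=X^5-X-1$ and consider the equations
\[(x')^2=h\,f(x),\qquad x'\neq0.\]
The new solutions in any extension of an algebraically closed differential field turn out to be algebraically independent, even when they belong to different values of $h$ in that field. So solving one of these equations should not force us to solve another.

We use the solutions for $h=1$ as the points of $M$. Each tuple of points is given a code $h$, and we solve the corresponding equation exactly when the tuple satisfies the relation being coded. Then we solve every other differential equation that does not disturb these choices. A trace argument shows that not disturbing them is a first-order condition. The resulting field has no complexity beyond that of $M$, because an algebraic function of independent tuples never produces a new point of $M$.

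For the automorphism we use Taylor's formula $\sigma=\exp(t\partial)$ on a Hahn field over $k$. For the domain we write the graph of $\partial$ into two coefficients of a power series.

After recalling the tools in Section~\ref{sec-prelim}, we prove the transfer theorem in Section~\ref{sec-transfer}. The differential fields are built in Section~\ref{sec-diff}, and the other examples in Section~\ref{sec-aut}.

\subsection{Notations}

All fields have characteristic $0$. We write $x'$ or $\partial x$ for the derivative of $x$, and $F\gen y$ for the differential field generated by $y$ over $F$. A \emph{closed} field means an algebraically closed differential field. We let $\UU$ be a sufficiently large saturated differentially closed field. Its theory is $\omega$-stable and eliminates quantifiers, and forking independence in $\UU$ is algebraic independence of the generated differential fields \cite{Mar}.

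Let $Q$ be an irreducible differential polynomial of order $m\geqslant1$ over a closed field $F$. A \emph{generic solution} of $Q$ over $F$ is a solution $y$ which satisfies no non-zero equation of order less than $m$ over $F$. The field $F\gen y$ is then determined up to isomorphism, and has transcendence degree $m$ over $F$.

In a valued field, $\cO$ is the valuation ring and $\res$ the residue map, extended by $0$ outside $\cO$.

\section{What we need about \texorpdfstring{\NIPn}{NIPn} theories}\label{sec-prelim}

\subsection{The property and the conjecture}

\begin{dfn}
A formula $\phi(y_0;y_1,\dots,y_n)$ has \IPn if, in some model, there are tuples $a^j_i$ for $1\leqslant j\leqslant n$, $i<\omega$, and $b_W$ for $W\subseteq\omega^n$, such that $\phi(b_W;a^1_{i_1},\dots,a^n_{i_n})$ holds exactly when $(i_1,\dots,i_n)\in W$. A structure is \NIPn if no formula has \IPn in its theory. It is \emph{strictly} \NIPn if it is \NIPn but not NIP$_{\!n-1}$.
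\end{dfn}

NIP is the case $n=1$, and it implies \NIPn for all $n$. The property \NIPn passes to structures interpretable with parameters. For $n\geqslant2$, the random $n$-uniform hypergraph is strictly \NIPn \cite[Ex.~2.2]{CPT}.

\begin{con}[{\cite[Conj.~1.1]{CH2}}]\label{CHcon}
No pure field is strictly \NIPn for any $n\geqslant2$.
\end{con}

\subsection{Generalized indiscernibles}

Fix $n\geqslant1$. Let $G$ be the Fra\"iss\'e limit of the finite ordered $(n+1)$-partite $(n+1)$-uniform hypergraphs, with parts $G_0<\dots<G_n$. A \emph{transversal} is a tuple $\bar g\in G_0\times\dots\times G_n$. Some transversals are edges and some are not.

We consider families $(a_g)_{g\in G}$ of possibly infinite tuples, whose length and sorts depend only on the part of $g$. Such a family is \emph{$G$-indiscernible over $B$} if tuples of indices with the same quantifier-free type in $G$ give tuples with the same type over $B$.

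\begin{fact}[{\cite[\S\S4--5]{CPT}}]\label{indisc}
Work in a sufficiently saturated structure, and let $B$ be small.
\begin{enumerate}
\item If the structure has \IPn, there are a formula $\phi$ and a $G$-indiscernible family of finite tuples such that $\phi(a_{g_0},\dots,a_{g_n})$ holds iff $\bar g$ is an edge.
\item If the structure is \NIPn, the $n+1$ sequences of a $G$-indiscernible family over $B$ are mutually indiscernible over $B$. In particular, all transversals give tuples of the same type.
\item For any family there is a $G$-indiscernible family over $B$ based on it. This means that a formula over $B$ which holds in the old family on all index tuples of a given quantifier-free type also holds on such tuples in the new one.
\end{enumerate}
\end{fact}

Let $G^+$ be obtained from $G$ by adding a copy of $(\QQ,<)$ at each end of each part, with no new edge. We call these copies the \emph{flanks}. Being countable, $G^+$ embeds into $G$. Pulling back a family as in Fact~\ref{indisc}(1) along this embedding gives a family $(a_g)_{g\in G^+}$, which we call a \emph{flanked witness} for $\phi$.

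Put $B=\{a_g:g\in G^+\setminus G\}$. Then $(a_g)_{g\in G}$ is $G$-indiscernible over $B$, and $\phi$ defines its edges. By Fact~\ref{indisc}(2), the $n+1$ sequences indexed by the parts of $G^+$ are mutually indiscernible in every NIP reduct.

\section{\texorpdfstring{\NIPn}{NIPn} transfer}\label{sec-transfer}

Let $\cN$ be a structure and $S$ a family of its sorts. We say that $S$ is \emph{stably embedded with codes} if, in the monster model, every definable subset of a finite product of sorts of $S$ has a code which is a finite tuple from $S$. Any stably embedded set, taken together with its imaginary sorts, has this property. We write $S(X)$ for $S\cap\dcl(X)$.

The next lemma says that in a NIP structure, $S$ sees mutually indiscernible sequences one coordinate at a time.

\begin{lem}\label{unary}
Suppose that $\cN$ is NIP and that $S$ is stably embedded with codes. Let $(a_g)_{g\in G^+}$ consist of $n+1$ mutually indiscernible sequences, and let $B=\{a_g:g\in G^+\setminus G\}$. Then for every transversal $\bar g$ of $G$,
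\[S(Ba_{g_0}\dots a_{g_n})\subseteq\dcl\big(S(Ba_{g_0})\cup\dots\cup S(Ba_{g_n})\big).\]
\end{lem}

\begin{proof}
Fix $j\geqslant1$, and put $a=a_{g_j}$ and $b=(a_{g_0},\dots,a_{g_{j-1}})$. By induction it is enough to show that $S(Bab)\subseteq\dcl(S(Ba)\cup S(Bb))$.

Let $c=u(a,b)\in S$, where the function $u$ is definable over a finite $B_0\subseteq B$. Choose an interval $I$ of the $j$-th part of $G^+$ which contains $G_j$, meets both flanks in infinite sets, and avoids the indices used in $B_0$. Put $c_i=u(a_i,b)$ for $i\in I$. The sequence $(a_ic_i)_{i\in I}$ is indiscernible over $B_0$.

We claim that some $c_i$ is definable over $B_0\cup\{a_l:l\in I\}\cup\{c_l:l\neq i\}$. Otherwise, for each $i$ there is an automorphism $\tau_i$ which fixes this set and moves $c_i$. For finite $W\subseteq I$, let $\tau_W$ be the product of the $\tau_i$ with $i\in W$, in any order. It fixes $c_i$ for $i\notin W$. For $i\in W$, one factor moves $c_i$, and the other factors fix $c_i$ and so cannot bring its image back. Hence
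\[u(a_i,\tau_W(b))=c_i\iff i\notin W.\]
This contradicts NIP and proves the claim.

So $c_i$ is a $B_0$-definable function of $a_i$, $(a_l)_{l\in W}$ and $(c_l)_{l\in W}$, for some finite $W\not\ni i$. By indiscernibility we may take $i=g_j$ and move $W$ into the flanks. Then each $c_l$ with $l\in W$ lies in $S(Bb)$, and $c$ is the image of $(c_l)_{l\in W}$ under a $Ba$-definable partial function between sorts of $S$. The graph of this function has a code in $S(Ba)$, which gives the result.
\end{proof}

\begin{thm}\label{transfer}
Suppose that $\cN$ is NIP and that $S$ is stably embedded with codes. Let $S'$ be a \NIPn expansion of the induced structure on $S$, and let $\cN'$ be the expansion of $\cN$ by the relations of $S'$. Then $\cN'$ is \NIPn.
\end{thm}

\begin{proof}
We first show that every formula of $\cN'$ is equivalent to a finite disjunction of formulas
\begin{equation}\label{normal}
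\alpha(y)\wedge\psi(u(y)).
\end{equation}
Here $\alpha$ is a formula of $\cN$, $u$ is a function $\emptyset$-definable in $\cN$ from $\alpha$ to a product of sorts of $S$, and $\psi$ is a formula of $S'$.

These disjunctions include the atomic formulas and are closed under boolean operations. Consider $\exists z\,(\alpha(y,z)\wedge\psi(u(y,z)))$. The set $W_y=\{u(y,z):\alpha(y,z)\}$ is definable in $\cN$ and has a code in $S$. By compactness, the $y$-space is a finite union of $\emptyset$-definable pieces, on each of which $W_y$ is defined by $\beta(w,c(y))$ for a formula $\beta$ of $\cN$ and a $\emptyset$-definable function $c$ into $S$. On such a piece our formula is equivalent to $\exists w\,(\beta(w,c(y))\wedge\psi(w))$, which has the required form.

Now suppose that $\cN'$ has \IPn, and take a flanked witness for a formula $\phi$, with $B$ as above. In $\cN$, all transversals of $G$ give tuples of the same type over $B$. So each $\alpha$ occurring in the normal form \eqref{normal} of $\phi$ has constant truth value on them. When that value is true, Lemma~\ref{unary} gives
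\[u(a_{g_0},\dots,a_{g_n})=w\big(u_0(a_{g_0}),\dots,u_n(a_{g_n})\big),\]
where the $u_j$ are functions into $S$ definable over $B$ in $\cN$, and $w$ is $\emptyset$-definable in $\cN$. Since this identity holds for one transversal, it holds for all of them.

The family with entry $u_j(a_g)$ at $g\in G_j$ is $G$-indiscernible in $S'$. As $S'$ is \NIPn, Fact~\ref{indisc}(2) shows that $\psi(u(a_{g_0},\dots,a_{g_n}))$ also has constant truth value. So $\phi$ does not distinguish edges from non-edges, a contradiction.
\end{proof}

\section{A \texorpdfstring{\NIPn}{NIPn} Hrushovski--Itai}\label{sec-diff}

\subsection{A family of independent equations}

Let $f=X^5-X-1$, and let $E$ be the smooth projective curve $Y^2=f(X)$ over $\QQ$. It has genus $2$, and its regular forms are spanned by $\omega=dX/Y$ and $\theta=X\,dX/Y$. The divisor of $\omega$ is $2\infty$. We embed $E$ in its Jacobian $J$ using the point $\infty$.

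The Galois group of $f$ is $S_5$, as one sees by reducing modulo $2$ and $5$. By Zarhin's theorem \cite{Zar}, $\End(J)=\ZZ$ over every algebraically closed field of characteristic $0$. In particular $J$ is simple.

\begin{dfn}
For $x$ in a differential field with $f(x)\neq0$, put $\Delta(x)=(x')^2/f(x)$. For a differential field $L$ containing a closed field $F$, put
\[N(L/F)=\{x\in L\setminus F:\Delta(x)\in F^\times\}.\]
\end{dfn}

Given $x\in N(L/F)$, choose $\mu\in F$ with $\mu^2=\Delta(x)$, and put $y=x'/\mu$. Then $p=(x,y)$ is a generic point of $E$ over $F$, and $F\gen x=F(p)$. We write $\omega_x=dx/y\in\Omega_{L/F}$.

The Lie derivative is the additive operator $\mathcal L$ on $\Omega_{L/F}$ given by $\mathcal L(u\,dv)=u'\,dv+u\,d(v')$; see \cite{Ax}. From $x'=\mu y$ we get $y'=\frac\mu2\frac{df}{dX}(x)$, so that $y'\,dx=\mu y\,dy$. Therefore
\begin{equation}\label{lie}
\mathcal L\omega_x=-\frac{y'}{y^2}\,dx+\frac{\mu\,dy}{y}=0.
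\end{equation}

\begin{lem}\label{constants}
An element $x\in N(L/F)$ is not algebraic over the field generated by $F$ and any set of constants.
\end{lem}

\begin{proof}
Let $C$ be the constant field of $F$. We first show that $F\gen x$ has no other constants. Suppose $c\in F\gen x\setminus F$ is a constant, and write $\omega_x=e\,dc$. By \eqref{lie}, $e$ is a constant.

The constants of $F\gen x$ are linearly disjoint from $F$ over $C$. So $C(c,e)$ is the function field of a smooth projective curve $E_0$ over $C$, and we have a non-constant morphism $q\colon E_F\to(E_0)_F$ with $\omega=q^*(e\,dc)$. Since $\omega$ is regular, so is $e\,dc$, and $E_0$ has positive genus. As $J$ is simple, that genus is $2$, and $q$ is an isomorphism by Riemann--Hurwitz. An isomorphism between curves of genus $2$ over $C$ is defined over $C$. Thus $x\in C(c,e)$ and $x'=0$, contradicting $\Delta(x)\neq0$.

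Now suppose the lemma fails. Adjoining constants one at a time and enlarging $F$, we may assume that $x\in F(c)^\alg\setminus F$ for a constant $c$. Then $c$ is algebraic over $F\gen x$. Its minimal polynomial has constant coefficients, which lie in $F$ by the above. So $c\in F$, which is absurd.
\end{proof}

\begin{prop}\label{indep}
For every closed field $F$ and every differential extension $L$, the set $N(L/F)$ is algebraically independent over $F$.
\end{prop}

\begin{proof}
Suppose that distinct $x_1,\dots,x_r\in N(L/F)$ are algebraically dependent over $F$, with $r$ minimal over all choices of $F$ and $L$. Then $r\geqslant2$, and any $r-1$ of them are independent. Let $p_i$ be the corresponding points of $E$. We may assume $L=F(p_1,\dots,p_r)$.

All constants of $L$ lie in $F$. Indeed, suppose $c\in L\setminus F$ is a constant. By Lemma~\ref{constants}, no $x_i$ lies in the closed field $F(c)^\alg$. But the $x_i$ have transcendence degree $r-2$ over that field, contradicting the minimality of $r$.

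The space $\Omega_{L/F}$ has dimension $r-1$, and any $r-1$ of the forms $\omega_{x_i}$ are a basis. So, up to scaling, there is exactly one relation
\[\sum_i c_i\,\omega_{x_i}=0,\]
and all the $c_i$ are non-zero. Take $c_1=1$. Applying $\mathcal L$ and using \eqref{lie} gives $\sum_{i>1}c_i'\omega_{x_i}=0$. So the $c_i$ are constants, and lie in $F$.

Let $W\subseteq J^r$ be the locus of $(p_1,\dots,p_r)$ over $F$, and let $A$ be the abelian subvariety generated by $W-W$. The non-zero invariant form $(c_1\omega,\dots,c_r\omega)$ on $J^r$ vanishes on $W$. It therefore vanishes on $A$, which is the image of a power of $W$ under an alternating sum map. Hence $A\neq J^r$.

Since $\End(J)=\ZZ$, there are integers $m_i$, not all zero, such that the homomorphism $J^r\to J$ given by $(z_i)\mapsto\sum m_iz_i$ kills $A$. It is then constant on $W$. Pulling back $\omega$ and $\theta$ gives
\[\sum_i m_i\,\omega_{x_i}=0\qquad\text{and}\qquad\sum_i m_ix_i\,\omega_{x_i}=0.\]
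By uniqueness of the relation, all the $m_i$ are non-zero and $x_1=\dots=x_r$, a contradiction.
\end{proof}

\begin{cor}\label{basechange}
Let $A$ and $F_1$ be closed fields, independent over a common closed subfield $F$. Then $N((F_1A)^\alg/F_1)=N(A/F)$.
\end{cor}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $x$ belong to the left-hand side. In $\UU$, take a Morley sequence $(F_i,x_i)_{i\geqslant1}$ of $\tp(F_1,x/A)$, and let $F^*$ be the algebraic closure of the compositum of the $F_i$. Then $A$ is independent from $F^*$ over each $F_i$, so $x_i\notin F^*$. Thus every $x_i$ lies in $N(\UU/F^*)$.

There is a finite tuple $a$ from $A$ such that all the $x_i$ are algebraic over $F^*(a)$. By Proposition~\ref{indep}, two of them coincide. Since they are independent over $A$, we get $x\in A$. Finally $\Delta(x)\in A\cap F_1=F$.
\end{proof}

Let $Q$ be an irreducible differential polynomial of order $m\geqslant1$ over a closed field $F$, with generic solution $y$. Put
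\[\Delta_Q=\{\Delta(x):x\in N(F\gen y^\alg/F)\}.\]
This is the set of values of $h$ for which solving $Q$ generically adds a solution of $\Delta(x)=h$. It is a subset of $F^\times$ with at most $m$ elements. By Corollary~\ref{basechange}, it does not change when $F$ is enlarged.

\begin{cor}\label{linear}
If $Q$ is linear, homogeneous or not, then $\Delta_Q=\emptyset$.
\end{cor}

\begin{proof}
Enlarge $F$ to contain one solution of $Q$ and a fundamental system for its homogeneous part. Then $F\gen y$ is generated over $F$ by constants, and Lemma~\ref{constants} applies.
\end{proof}

\subsection{Traces}

We need to know that $\Delta_Q$ varies uniformly with $Q$. For a rational form $\eta=e(X,Y)\,dX$ on $E$ and a point $p=(x,y)$ over a differential field, write $\eta(\partial p)=e(x,y)\,x'$.

\begin{lem}\label{trace}
Let $L$ be a differential field and $\cO\supseteq\QQ$ a discrete valuation ring of $L$ with uniformizer $\pi$. Suppose that $\partial\cO\subseteq\pi^{-d}\cO$. Then for $\eta\in\{\omega,\theta\}$ and every point $p=(x,y)\in E(L^\alg)$ with $y\neq0$,
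\[\Tr_{L(p)/L}\,\eta(\partial p)\in\pi^{-d}\cO.\]
\end{lem}

\begin{proof}
Let $\cO_1$ be the integral closure of $\cO$ in $L(p)$, and $\mathfrak d$ its different. The map $\cO_1\to L(p)/\pi^{-d}\cO_1$ induced by $\partial$ is an $\cO$-linear derivation. So it factors through $\Omega_{\cO_1/\cO}$, which is killed by $\mathfrak d$ \cite[III, \S7]{Ser}. Hence $\partial\cO_1\subseteq\pi^{-d}\mathfrak d^{-1}$, and the same holds after localizing at any maximal ideal of $\cO_1$.

As $E$ is projective, $p$ extends to a point over each such localization. On an affine neighbourhood of its reduction, $\eta=\sum a_j\,db_j$ with regular functions $a_j,b_j$, and $\eta(\partial p)=\sum a_j(p)\,\partial(b_j(p))$. Thus $\eta(\partial p)\in\pi^{-d}\mathfrak d^{-1}$. We conclude because $\Tr(\mathfrak d^{-1})\subseteq\cO$.
\end{proof}

\begin{prop}\label{uniform}
Let $F$ be an ultraproduct of closed fields $F_\nu$. Let $Q=[Q_\nu]$, where the $Q_\nu$ are irreducible, of the same order $m\geqslant1$ and of bounded degree. If $h_\nu\in\Delta_{Q_\nu}$ for almost all $\nu$, then $[h_\nu]\in\Delta_Q$.
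\end{prop}

\begin{proof}
Let $y_\nu$ be a generic solution of $Q_\nu$, and $L_\nu=F_\nu\gen{y_\nu}$. We work in the ultraproduct of the $L_\nu^\alg$. There $y=[y_\nu]$ is a generic solution of $Q$ over $F$. Put $L=F\gen y$ and $h=[h_\nu]$.

Choose a smooth projective model $V$ of $L/F$, a finite affine cover, and finitely many generators for the coordinate ring of each chart. Choose an effective divisor $H$ such that the derivative of each generator is a section of $\cO_V(H)$ on its chart. Since $\partial F\subseteq F$, the derivation maps $\cO_V$ into $\cO_V(H)$.

These data, together with a basis of $H^0(V,\cO_V(H))$, are defined over a finitely generated $\QQ$-subalgebra of $F$. For almost all $\nu$, they specialize to a smooth projective model $V_\nu$ of $L_\nu/F_\nu$ and a divisor $H_\nu$ such that $\partial$ maps $\cO_{V_\nu}$ into $\cO_{V_\nu}(H_\nu)$. By generic base change for cohomology, the basis specializes to a basis of $H^0(V_\nu,\cO_{V_\nu}(H_\nu))$.

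Take $x_\nu\in N(L_\nu^\alg/F_\nu)$ with $\Delta(x_\nu)=h_\nu=\mu_\nu^2$, and put $p_\nu=(x_\nu,x_\nu'/\mu_\nu)$. Then $L_\nu(p_\nu)=L_\nu(x_\nu)$ and $\theta(\partial p_\nu)=\mu_\nu x_\nu$. The conjugates $x_{\nu,1},\dots,x_{\nu,r}$ of $x_\nu$ over $L_\nu$ also satisfy $\Delta(x)=h_\nu$. So $r\leqslant m$ by Proposition~\ref{indep}, and we may assume that $r$ does not depend on $\nu$. Applying Lemma~\ref{trace} at every prime divisor of $V_\nu$ gives
\[x_{\nu,1}+\dots+x_{\nu,r}\in H^0(V_\nu,\cO_{V_\nu}(H_\nu)).\]

Put $x_i=[x_{\nu,i}]$. These elements are distinct, lie outside $F$, and satisfy $\Delta(x_i)=h$. By the last display, their sum lies in $L$. But those $x_i$ which are not in $L^\alg$ are algebraically independent over $L^\alg$, by Proposition~\ref{indep} over that field. So all the $x_i$ lie in $L^\alg$, and $h\in\Delta_Q$.
\end{proof}

\subsection{Coding a structure}

Fix a relational language $\{R_1,\dots,R_l\}$, where $R_j$ has arity $r_j\geqslant1$. For a closed field $K$, let $P(K)=\{x\in K:\Delta(x)=1\}$. For a tuple $a$ from $P(K)$ of length $r_j$, put
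\[\kappa_j(a)=j+\sum_{i=1}^{r_j}2^ia_i^2,\qquad h_j(a)=\kappa_j(a)^2.\]

\begin{lem}\label{codes}
Let $K$ be a closed field.
\begin{enumerate}
\item The map $(j,a)\mapsto h_j(a)$ is injective, and its values are transcendental.
\item If $h_j(a)$ lies in a closed subfield $A$, then so do the entries of $a$.
\item No $x$ algebraic over $\QQ(P(K))$ satisfies $\Delta(x)=h_j(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition~\ref{indep}, $P(K)\setminus A$ is algebraically independent over $A$, which gives (2). In particular $P(K)$ is algebraically independent over $\QQ^\alg$. So $h_j(a)$ determines $\kappa_j(a)$, the sign being fixed by the constant term $j>0$. The coefficient of $b^2$ in $\kappa_j(a)$ records the positions at which $b$ occurs in $a$. This gives (1).

For (3), suppose $x$ is algebraic over $L=\QQ^\alg\gen{b_1,\dots,b_s}$, where the $b_i\in P(K)$ are distinct, include the entries of $a$, and $b_1=a_1$. Then $L$ is the function field of $E^s$, and $\partial$ is the sum of the vector fields dual to $\omega$ on the factors. So $\partial$ has a pole of order $2$ along $\{\infty\}\times E^{s-1}$.

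The point $p=(x,x'/\kappa_j(a))$ satisfies $\omega(\partial p)=\kappa_j(a)\in L$. By Lemma~\ref{trace}, $\kappa_j(a)$ has a pole of order at most $2$ along this divisor. But $b_1^2$ has a pole of order $4$ there, and hence so does $\kappa_j(a)$.
\end{proof}

\begin{dfn}
For a closed field $K$, let $M(K)$ be the structure with universe $P(K)$ in which
\[R_j(a)\iff\exists x\in K\ \ \Delta(x)=h_j(a).\]
Let $Z(K)$ be the definable set consisting of $1$ and of all $h_j(a)$ for which $R_j(a)$ fails.

We call $K$ \emph{full} if the following holds. Whenever $Q$ is irreducible over $K$, of order $m\geqslant1$, with $\Delta_Q\cap Z(K)=\emptyset$, and $Q_1\neq0$ has order less than $m$, there is $y\in K$ with $Q(y)=0\neq Q_1(y)$.
\end{dfn}

\begin{prop}\label{exist}
Every infinite structure $M$ is isomorphic to $M(k)$ for a full field $k$ of cardinality $|M|$. Ultrapowers of full fields are full.
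\end{prop}

\begin{proof}
Identify $M$ with a subset of $P(\UU)$, and let $F_0=\QQ(M)^\alg$. This is a closed field, and $P(F_0)=M$ by Proposition~\ref{indep}. Let $Z$ consist of $1$ and of the $h_j(a)$ with $M\models\neg R_j(a)$. Call a closed field $F\supseteq F_0$ \emph{good} if every $x\in F$ with $\Delta(x)\in Z$ belongs to $M$. By Lemma~\ref{codes}(3), $F_0$ is good.

If $F$ is good and $y$ is a generic solution over $F$ of some $Q$ with $\Delta_Q\cap Z=\emptyset$, then $F\gen y^\alg$ is good, by the definition of $\Delta_Q$. Unions of chains of good fields are good, and $\Delta_Q$ does not depend on the field. So a chain construction gives a good field $k$ of cardinality $|M|$ in which every such $Q$ has a solution avoiding any given $Q_1\neq0$ of lower order.

Suppose $M\models R_j(a)$, and let $Q=(Y')^2-h_j(a)f(Y)$. It is irreducible of order $1$, so $\Delta_Q=\{h_j(a)\}$. This is disjoint from $Z$ by Lemma~\ref{codes}(1). Taking $Q_1=f(Y)$, we obtain $x\in k$ with $\Delta(x)=h_j(a)$. Hence $M(k)=M$ and $Z(k)=Z$, and $k$ is full.

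Now let $K$ be an ultrapower of a full field $k$, and let $Q=[Q_\nu]$ be irreducible with $\Delta_Q\cap Z(K)=\emptyset$. Almost all $Q_\nu$ are irreducible, since $k$ is algebraically closed. By Proposition~\ref{uniform} and the definability of $Z$, almost all of them satisfy $\Delta_{Q_\nu}\cap Z(k)=\emptyset$. We solve the system $Q=0\neq Q_1$ coordinatewise.
\end{proof}

So the theory of a full field has arbitrarily saturated full models. We fix one, $\KK\subseteq\UU$, and call a set small if its size is below the degree of saturation.

\begin{prop}\label{types}
Let $\iota\colon A\to A'$ be an isomorphism between small closed subfields of $\KK$. If its restriction to $P(A)$ is elementary in $M(\KK)$, then $\iota$ is elementary in $\KK$.
\end{prop}

\begin{proof}
We show that such maps form a back-and-forth system. Let $b\in\KK$ and $B=A\gen b^\alg$.

First we extend $\iota$ to $P(B)$. Enumerate $P(B)\setminus A$ as $(e_i)$, and choose $(e_i^*)$ in $P(\KK)$ so that $e_i\mapsto e_i^*$ extends $\iota|_{P(A)}$ elementarily in $M(\KK)$. By Proposition~\ref{indep}, these two families of solutions of $\Delta(x)=1$ are algebraically independent over $A$ and $A'$ respectively. So $e_i\mapsto e_i^*$ extends $\iota$ to the differential fields they generate, and then to the algebraic closures.

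We may therefore assume that $P(B)=P(A)$ and $b\notin A$. It remains to extend $\iota$ to an embedding of $B$ into $\KK$, since the condition on $P$ is then automatic.

Suppose that $b$ is differentially transcendental over $A$. By Corollary~\ref{linear}, fullness applies to $Y^{(m)}$ for every $m$. By saturation there is a differentially transcendental element over $A'$, and we send $b$ to it.

Otherwise $b$ is a generic solution over $A$ of some irreducible $Q$. We check that $\Delta_{\iota Q}=\iota(\Delta_Q)$ is disjoint from $Z(\KK)$. Let $h\in\Delta_Q$, say $h=\Delta(x)$ with $x\in B\setminus A$. Then $h\neq1$, because $P(B)=P(A)$. Suppose $\iota(h)=h_j(a^*)$. By Lemma~\ref{codes}(2), $a^*=\iota(a)$ for a tuple $a$ from $P(A)$, and then $h=h_j(a)$. The element $x$ witnesses $R_j(a)$, so $R_j(a^*)$ holds too. In all cases $\iota(h)\notin Z(\KK)$.

By fullness and saturation, $\KK$ contains a generic solution of $\iota Q$ over $A'$. We send $b$ to it, and extend to algebraic closures.
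\end{proof}

We can now prove the differential part of the main result.

\begin{proof}[Proof of Theorem~\ref{univ}(1)--(3)]
Let $k$ be full with $M(k)=M$, and let $\KK$ be a full, sufficiently saturated elementary extension. Since $M$ is definable in $k$, in (2) and (3) we only need to pass from $M$ to $k$.

(1) Let $A$ be a small closed subfield and $e$ a tuple from $P(\KK)$. By Propositions~\ref{indep} and~\ref{types}, $\tp(e/A)$ is determined by the type of $e$ over $P(A)$ in $M(\KK)$. So $P$ is stably embedded. Taking $A=\QQ^\alg$ shows that its induced structure is $M$.

(2) Let $A$ be a closed subfield of size $\lambda$, and $b\in\KK$. The set $P(A\gen b^\alg)\setminus A$ is finite: it is empty if $b$ is differentially transcendental over $A$, and otherwise Proposition~\ref{indep} applies. List it as a tuple $e$. By Proposition~\ref{types}, $\tp(b/A)$ is determined by the type of $(b,e)$ over $A$ in $\UU$ and the type of $e$ over $P(A)$ in $M(\KK)$. If $M$ is $\lambda$-stable, there are at most $\lambda$ possibilities.

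(3) Suppose that $M$ is \NIPn and that $\KK$ has \IPn. Take a flanked witness $(a_g)_{g\in G^+}$ for a formula $\phi$, and let $B$ be the differential field generated by the flanks.

By quantifier elimination and stability of $\UU$, the $n+1$ sequences of the witness are mutually indiscernible in $\UU$. So for a transversal $\bar g$ of $G$, the type in $\UU$ of each $a_{g_j}$ over $B$ and the other entries is finitely satisfiable in a flank. Hence $a_{g_0},\dots,a_{g_n}$ are independent over $B$.

For $g\in G$, let $A_g$ enumerate $B\gen{a_g}^\alg$, starting with $a_g$. Choose the enumerations so that, within each part, they have the same quantifier-free type over $B$. By Fact~\ref{indisc}(3), we may assume that $(A_g)_{g\in G}$ is $G$-indiscernible over $B$ in $\KK$. This changes neither the type of $(a_g)_{g\in G}$ over $B$, nor the quantifier-free type of each $A_g$ over $B$. So $\phi$ still defines the edges, and along a transversal the $A_{g_j}$ are closed fields independent over $B^\alg$.

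Put $A_{\bar g}=(A_{g_0}\cdots A_{g_n})^\alg$. Repeated use of Corollary~\ref{basechange} gives
\begin{equation}\label{union}
P(A_{\bar g})=P(A_{g_0})\cup\dots\cup P(A_{g_n}).
\end{equation}

Let $\bar g$ be an edge and $\bar g^*$ a non-edge. By Fact~\ref{indisc}(2) in $\UU$, matching the enumerations of $A_{g_j}$ and $A_{g_j^*}$ defines an isomorphism of the generated differential fields. Extend it to $\iota\colon A_{\bar g}\to A_{\bar g^*}$.

The subtuples $P(A_g)$ form a $G$-indiscernible family in $M(\KK)$, which is \NIPn. By Fact~\ref{indisc}(2) and \eqref{union}, $\iota$ is elementary on $P(A_{\bar g})$. By Proposition~\ref{types}, $\iota$ is elementary in $\KK$. This contradicts the fact that $\phi$ holds on $\bar g$ and fails on $\bar g^*$.
\end{proof}

\section{Automorphisms and domains}\label{sec-aut}

Let $(k,\partial)$ be a full field. By Corollary~\ref{linear}, every non-zero linear differential operator is surjective on $k$. Taking a Wronskian as $Q_1$, we also see that every homogeneous linear equation has a fundamental system of solutions in $k$.

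The valued fields $k(\!(t^\QQ)\!)$ and $k(\!(t)\!)$ are henselian of equicharacteristic $0$, with algebraically closed residue field. They are therefore NIP, and $k$ is stably embedded in them as a pure field \cite{Del}, \cite[App.~A]{Sim}. As algebraically closed fields eliminate imaginaries, $k$ is stably embedded with codes. Theorem~\ref{transfer} gives:

\begin{cor}\label{enriched}
If $(k,\partial)$ is \NIPn, then so are the valued fields $k(\!(t^\QQ)\!)$ and $k(\!(t)\!)$, expanded by $\partial$ on the residue field.\qed
\end{cor}

On the algebraically closed field $K=k(\!(t^\QQ)\!)$, define
\[\sigma\Big(\sum_\gamma a_\gamma t^\gamma\Big)=\sum_\gamma\sum_{i\geqslant0}\frac{\partial^ia_\gamma}{i!}\,t^{\gamma+i},\qquad D=\frac{\sigma-\mathrm{id}}{t}.\]
Then $\sigma$ is an automorphism which fixes every $t^\gamma$. We have $v(Dx)\geqslant v(x)$ for all $x$, and $\res(Dx)=\partial\res(x)$ for $x\in\cO$. This is one of Scanlon's power series models of the theory of $D$-henselian fields. His hypotheses on the residue field are closure under roots and solvability of linear differential equations, and $k$ satisfies both.

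\begin{fact}[\cite{Sca}]\label{scanlon}
The following hold in $(K,v,D,t)$.
\begin{enumerate}
\item Let $F$ be a polynomial over $\cO$ in $X,DX,D^2X,\dots$ and let $a\in\cO$. If $v(F(a))>0$ and some partial derivative of $F$ is a unit at $a$, then $F$ has a zero with the same residue as $a$.
\item Every formula whose free variables $y$ range over $K$ is equivalent to a boolean combination of formulas
\[F=0,\qquad\alpha(v(F_1),\dots,v(F_m)),\qquad\psi(\res(F_1/H_1),\dots,\res(F_m/H_m)).\]
Here $F,F_i,H_i$ are polynomials over $\ZZ[t]$ in the $D^jy$, $\alpha$ is a formula of the value group with a constant for $v(t)$, and $\psi$ is a formula of $(k,\partial)$.
\end{enumerate}
\end{fact}

\begin{prop}\label{difference}
The difference field $(K,+,\cdot,\sigma)$ interprets $(k,\partial)$. It is \NIPn iff $(k,\partial)$ is.
\end{prop}

\begin{proof}
We claim that $\{\sigma(x)/x:x\in K^\times\}=1+t\cO$. The inclusion $\subseteq$ follows from $\sigma(x)/x=1+tDx/x$. Conversely, let $a\in\cO$. The equation $\partial z=\res(a)z$ has a non-zero solution in $k$. By Fact~\ref{scanlon}(1), it lifts to a unit $x$ with $Dx=ax$, and then $\sigma(x)/x=1+ta$.

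So $\cO$ and $D$ are definable with the parameter $t$, and $(k,\partial)$ is interpretable.

Assume that $(k,\partial)$ is \NIPn. By Fact~\ref{scanlon}(2), any formula $\phi(y_0;y_1,\dots,y_n)$ is equivalent to $\phi^*(\nabla y_0;\nabla y_1,\dots,\nabla y_n)$, where $\nabla y=(y,Dy,\dots,D^Ny)$ for some $N$, and $\phi^*$ is a formula with parameter $t$ in the structure of Corollary~\ref{enriched}. If $\phi$ had \IPn, applying $\nabla$ to the witnesses would show that $\phi^*$ has \IPn, which is impossible.
\end{proof}

Now let $C$ be the constant field of $k$, and let
\[R=C+ks^4+\{as^6+(\partial a)s^7:a\in k\}+s^8k[\![s]\!]\ \subseteq\ k[\![s]\!].\]
This is a ring, because $\partial$ is $C$-linear and the product of two elements of $s^4k[\![s]\!]$ lies in $s^8k[\![s]\!]$. If $r\in R$ has no constant term, then $(1+r)^{-1}\in1-r+s^8k[\![s]\!]$. So $R$ is local. Its fraction field is $k(\!(s)\!)$.

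\begin{prop}\label{domain}
The ring $(R,+,\cdot)$ interprets $(k,\partial)$. It is \NIPn iff $(k,\partial)$ is.
\end{prop}

\begin{proof}
The ring $R$ interprets its fraction field together with the subring $R$. In that field, $k[\![s]\!]$ is the set of $x$ such that $1+sx^2$ is a square. For $a,b\in k$, we have $\partial a=b$ iff there are $x,y\in k[\![s]\!]$ with
\[s^4x\in R,\qquad s^6y\in R,\qquad\res(x)=\res(y)=a,\qquad\res\big((y-x)/s\big)=b.\]
Indeed, the first three conditions say that $x\equiv a$ and $y\equiv a+(\partial a)s$ modulo $s^2$, and they are satisfied by $x=a$ and $y=a+(\partial a)s$. So $(k,\partial)$ is interpretable in $R$.

Conversely, put $t=s^8$. Each element of $k[\![s]\!]$ is uniquely of the form $\sum_{i<8}x_is^i$ with $x_i\in k[\![t]\!]$. It belongs to $R$ iff
\[\partial\res(x_0)=0,\qquad\res(x_i)=0\ \text{ for }i\in\{1,2,3,5\},\qquad\res(x_7)=\partial\res(x_6).\]
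Thus $R$ is interpretable in the valued field $k(\!(t)\!)$ with $\partial$ on its residue field, and Corollary~\ref{enriched} applies.
\end{proof}

Propositions~\ref{difference} and~\ref{domain} complete the proof of Theorem~\ref{univ}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M$ be the countable random $n$-uniform hypergraph. Take a countable full field coding $M$, and let $k$ be a non-principal ultrapower of it over $\omega$. Then $k$ is full, and it is strictly \NIPn by Theorem~\ref{univ}(3). By Propositions~\ref{difference} and~\ref{domain}, $(K,\sigma)$ and $R$ are strictly \NIPn too.

All three have cardinality $2^{\aleph_0}$ and characteristic $0$. So the algebraically closed fields $k$ and $K$ are isomorphic to $\CC$, and $R$ embeds into $\CC$.
\end{proof}

The difference field $(K,\sigma)$ defines a non-trivial henselian valuation whose residue field, as a pure field, is algebraically closed. So the passage from \NIPn to NIP for henselian valued fields with NIP residue field \cite{Boi} fails once an automorphism is named. Our method does not reach Conjecture~\ref{CHcon} itself: it depends on omitting solutions of equations from an algebraically closed field, and for that it needs the operator.

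\end{document}
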